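\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{mnev}{Mn\"ev's theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cen}{\mathsf{C}}
\newcommand{\Foc}{\mathsf{F}}
\newcommand{\Real}{\operatorname{Real}}

\begin{document}

\title[Universality of phase portraits]{Universality of the phase portraits\\ of planar polynomial vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Abstract}
We consider the set of all planar polynomial vector fields of degree at most $n$ that have a given phase portrait on the Poincar\'e disc. We prove that, apart from a factor due to changes of coordinates and of time, this set can have the homotopy type of any set defined by polynomial equations and strict inequalities with integer coefficients. This already happens for portraits with finitely many critical points. A portrait and a degree can force the field generated by the coefficients to contain any prescribed real number field, and realizability with integer coefficients is as hard as Hilbert's tenth problem over $\Q$. We also prove that the least degree $n$ of a portrait is $\exists\R$-hard to find, even with an error of $n^{1-\eta}$, and even when there are only saddles and foci and no periodic orbits. The main step is a rigidity theorem: for certain portraits, the topological type and the degree force all the separatrices to be straight and the system to be Darboux integrable.

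\subsection*{Keywords} Polynomial planar system, Phase portrait, Curve without contact, Dulac function, Pseudoline arrangement, Universality.

\subsection*{2020 Mathematics Subject Classification} Primary: 34C05; Secondary: 37C15, 34C23, 52C30, 68Q17.

\section{Introduction and main results}

Consider a real planar polynomial system
\begin{equation}\label{sys}
\dot x=P(x,y),\qquad \dot y=Q(x,y),
\end{equation}
and write $X=(P,Q)$. Its \emph{phase portrait} is the partition of the Poincar\'e disc $\D$ into orbits, taken up to homeomorphisms of $\D$. For a portrait $\Pi$, let $R_n(\Pi)$ be the set of vector fields of degree at most $n$ with portrait $\Pi$, with the topology of the coefficients. Let $d(\Pi)\le\infty$ be the least $n$ for which this set is not empty. To obtain the bifurcation diagram in degree $n$ is to say which of the sets $R_n(\Pi)$ are non-empty and to describe them.

This task has been completed for many particular families. For instance, Garc\'{\i}a-Salda\~na, Gasull and Giacomini \cite{GGG} found the six portraits of a quintic family by means of curves without contact and a rational Dulac function, and they observed that their procedure is not an algorithm. For whole degrees much less is known. The structurally stable quadratic portraits were classified modulo limit cycles in \cite{AKL}, but the complete quadratic classification is open, see \cite{ALSV}. Schecter and Singer \cite{SS} proved that a large class of portraits is realized when the degree is not prescribed. The role of moduli spaces in the classification is discussed in \cite{Sch}, and an obstruction of a different nature, for flows on the torus, is given in \cite{Go}.

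The goal of this paper is to determine how complicated the sets $R_n(\Pi)$ can be. A set $S\subset\R^m$ is called \emph{primary} if it is defined by finitely many polynomial equations and strict inequalities with integer coefficients. A problem is \emph{$\exists\R$-hard} if deciding whether a primary set is non-empty reduces to it in polynomial time. Such problems are NP-hard. The portraits that we use as inputs are finite plane graphs, together with the type of flow on each face. We prove:

\begin{theorem}\label{main}
From any non-empty primary set $S$ one can construct an integer $n$ and a phase portrait $\Pi$, with finitely many critical points, such that:
\begin{itemize}
\item[(a)] $R_n(\Pi)$ is homotopy equivalent to $S\times O(2)\times\{\pm1\}$.
\item[(b)] For every field $K$ of real algebraic numbers, $R_n(\Pi)$ contains a vector field with coefficients in $K$ if and only if $S$ contains a point with coordinates in $K$.
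\end{itemize}
Moreover:
\begin{itemize}
\item[(c)] Fix $\eta>0$. Given $n$ and a portrait $\Pi$ without periodic orbits, it is $\exists\R$-hard to distinguish between the following two cases:
\begin{itemize}
\item $\Pi$ is realized in degree $n$ by a vector field whose critical points, finite and infinite, are all hyperbolic saddles or foci;
\item $d(\Pi)>n+n^{1-\eta}$.
\end{itemize}
\end{itemize}
\end{theorem}

The factors $O(2)$ and $\{\pm1\}$ come from affine changes of coordinates and from time reversal. In particular, two systems with the same degree and the same portrait need not be joined, within that degree, by a path free of bifurcation values, even after such changes. Item (b) has the following consequences.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] For every real algebraic number $\alpha$ there are $n$ and $\Pi$ such that $\Pi$ is realized in degree $n$ over a field $K$ of real algebraic numbers exactly when $\alpha\in K$.
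\item[(ii)] Hilbert's tenth problem over $\Q$ reduces to the following question: given $n$ and a portrait with finitely many critical points, is it the portrait of a system \eqref{sys} of degree at most $n$ with integer coefficients?
\end{itemize}
\end{corollary}

The recent preprints \cite{OAI,BB} give a negative solution to Hilbert's tenth problem over $\Q$. Granting that result, no algorithm answers the question in (ii). Nothing else in this paper depends on those preprints.

The proof of Theorem~\ref{main} has the following parts:
\begin{itemize}
\item We attach two portraits to each arrangement of pseudolines, see Section~\ref{s2}.
\item By counting contacts with straight lines we show that in the lowest possible degree the pseudolines are straight. For the first portrait we also determine the system, see Section~\ref{s4}.
\item We realize both portraits when the arrangement is straight. For the second one we use a rational Dulac function, see Section~\ref{s5}.
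\item We replace each pseudoline by a bundle, so that the obstruction survives a large increase of the degree, see Section~\ref{s6}.
\end{itemize}

These steps transfer to differential equations the universality theorem of Mn\"ev \cite{Mn} for line arrangements, which is recalled in the Appendix. Several ingredients have antecedents. Counting contacts on lines is classical. For quadratic systems it shows that a connection between opposite saddles at infinity is straight, see \cite{SP}. The integrability of systems of degree $n$ with $n+1$ invariant lines in general position is also known, see \cite{KC}. Here the lines are not given in advance and they may have points of any multiplicity. The idea of forcing a straight arrangement through bounds on numbers of crossings is familiar in computational geometry, see \cite{Bi,Er}. We know of no earlier universality or hardness theorem for the sets $R_n(\Pi)$.

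Our results have two limitations. All our portraits contain saddle connections, and we do not know whether Theorem~\ref{main} has an analogue for structurally stable portraits. Also, we obtain no information about the number of limit cycles.

\section{Phase portraits attached to an arrangement}\label{s2}

We regard $\D$ as the plane together with its circle of directions. Let $X$ have degree $n$ and let $X_n$ be its homogeneous part of degree $n$. The critical points at infinity are the directions $e$ with $\det(e,X_n(e))=0$, so they come in opposite pairs. We write $z=(x,y)$ and denote by $J$ the rotation of angle $\pi/2$. Thus
\[
\det(e,Jv)=\langle e,v\rangle .
\]

\subsection{Arrangements}
An \emph{arrangement} $\A$ is a family of $N\ge3$ simple arcs $\ell_1,\dots,\ell_N$ in $\D$, called \emph{pseudolines}, with the following properties. Each arc meets $\partial\D$ exactly at its two ends, and the $2N$ ends are different. Any two arcs have exactly one common point, where they cross. No point belongs to all the arcs. Along $\partial\D$, the two ends of a pseudoline are then $N$ places apart.

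The crossing points are the \emph{vertices}, and the \emph{multiplicity} of a vertex is the number of pseudolines through it. The arrangement is \emph{simple} if all multiplicities are $2$. The vertices and ends divide the pseudolines into open \emph{edges}, and the ends divide $\partial\D$ into open \emph{arcs at infinity}. The components of $\R^2\setminus\bigcup\ell_j$ are the \emph{cells}.

An \emph{isomorphism} is a homeomorphism of $\D$ that takes one arrangement onto another. An arrangement is \emph{straight} if it is made of straight lines, and \emph{stretchable} if it is isomorphic to a straight one. We use the following standard facts, see \cite[Chapters 5, 6 and 8]{OM} and \cite{Sh}.

\begin{itemize}
\item[(F1)] The closure of each cell in $\D$ is a closed topological disc. The boundary of an unbounded cell meets $\partial\D$ in the closure of one arc at infinity.
\item[(F2)] Let a straight arrangement be given by affine functions $A_1,\dots,A_N$. Put $A_0=1$ and regard these functions as vectors of $\R^3$. Their \emph{sign function} is $\chi(i,j,k)=\operatorname{sign}\det(A_i,A_j,A_k)$. Two such arrangements admit an isomorphism preserving labels and positive sides if and only if their sign functions agree up to a global sign.
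\item[(F3)] A simple arrangement of labelled, oriented pseudolines is determined up to isomorphism by the orders in which each pseudoline meets the others. It is isomorphic to an arrangement of graphs of piecewise linear functions.
\item[(F4)] Deciding whether a simple arrangement is stretchable is $\exists\R$-hard.
\end{itemize}

\subsection{The portraits $\Cen(\A)$ and $\Foc(\A)$}
We use three model partitions of a closed disc. For the first two we take polar coordinates $(\rho,\theta)$, with $\rho=-\infty$ at the origin and $\rho=+\infty$ on the boundary.
\begin{itemize}
\item \emph{Center model.} The interior orbits are the origin and the circles $\rho=c$.
\item \emph{Focus model.} The interior orbits are the origin and the spirals $\rho=\theta+c$, $\theta\in\R$.
\item \emph{Strip model.} The disc is $\R\times[0,1]$, with coordinates $(s,h)$, completed by two points $s=\pm\infty$. The interior orbits are the lines $h=c$, $0<c<1$.
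\end{itemize}

In both portraits $\Cen(\A)$ and $\Foc(\A)$, the vertices and ends of $\A$ are critical points, and the edges and arcs at infinity are orbits. In $\Cen(\A)$ each bounded cell carries the center model. Each unbounded cell carries the strip model, with $\R\times\{1\}$ as its arc at infinity. In $\Foc(\A)$ every cell carries the focus model, transported by a homeomorphism that preserves orientation.

\begin{lemma}\label{welldef}
The portraits $\Cen(\A)$ and $\Foc(\A)$ do not depend on the homeomorphisms used to transport the models. Isomorphic arrangements have the same portrait $\Cen$. If the isomorphism preserves orientation, they also have the same portrait $\Foc$.
\end{lemma}

\begin{proof}
We keep the isomorphism on the pseudolines and on $\partial\D$ and redefine it in each cell. So it is enough to extend a homeomorphism of the boundary of a model to the interior, preserving the interior orbits.

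For the center model, $\theta\mapsto\varphi(\theta)$ extends as $(\rho,\theta)\mapsto(\rho,\varphi(\theta))$. For the focus model $\varphi$ preserves orientation, so $\varphi(\theta)-\theta$ is periodic, and we take
\[
(\rho,\theta)\longmapsto(\rho+\varphi(\theta)-\theta,\ \varphi(\theta)).
\]
For the strip model we are given homeomorphisms $\varphi_0,\varphi_1$ of the sides $h=0$ and $h=1$, both increasing or both decreasing. We take $(s,h)\mapsto((1-h)\varphi_0(s)+h\varphi_1(s),h)$.
\end{proof}

By composing with a reflection, any stretchable arrangement can be straightened by an isomorphism that preserves orientation.

\section{Proof of Theorem~\ref{main}}\label{s3}

For a straight arrangement given by affine functions $L_1,\dots,L_N$, set $f=L_1\cdots L_N$ and let $f_N$ be the homogeneous part of $f$ of degree $N$. We consider the vector fields of degree $N-1$
\begin{equation}\label{dar}
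X=\pm\sum_{j=1}^N\lambda_j\,\frac{f}{L_j}\,J\nabla L_j,\qquad \lambda_1,\dots,\lambda_N>0 .
\end{equation}
They have the Darboux first integral $H=\prod|L_j|^{\lambda_j}$, and they satisfy
\begin{equation}\label{top}
\det(z,X_{N-1}(z))=\pm\Big(\sum\lambda_j\Big)f_N(z).
\end{equation}
We first show how to recover the lines from the coefficients.

\begin{lemma}\label{recover}
Let $X$ be as in \eqref{dar}. The directions of the lines are the roots of the form \eqref{top}, and these roots are simple. If $e$ is the direction of $\{L_j=0\}$, then the coefficient of $t^{N-2}$ in $\det(e,X(z+te))$ is a non-zero constant multiple of $L_j(z)$.
\end{lemma}

\begin{proof}
The first assertion holds because no two lines are parallel. For the second we may assume that $L_j=y$ and $e=(1,0)$. Then
\[
\det(e,X)=\pm\, y\sum_{i\ne j}\lambda_i\,\partial_xL_i\prod_{k\ne i,j}L_k .
\]
This polynomial has degree $N-2$ in $x$. Its leading coefficient is $y$ times the non-zero number $\pm(\sum_{i\ne j}\lambda_i)\prod_{i\ne j}\partial_xL_i$.
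\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We rely on four results, which are established in the rest of the paper.

\begin{itemize}
\item[$(\mathbf R_1)$] Let $\A$ have $N$ pseudolines. A vector field of degree at most $N-1$ has portrait $\Cen(\A)$ if and only if it has the form \eqref{dar} for a straight arrangement isomorphic to $\A$. See Theorem~\ref{rigid} and Proposition~\ref{realC}.

\item[$(\mathbf R_2)$] If $\A$ is simple and stretchable, then $\Foc(\A)$ is realized in degree $N+1$ with only hyperbolic saddles and foci. See Proposition~\ref{realF}.

\item[$(\mathbf R_3)$] From a simple arrangement $\B$ of $m$ pseudolines and an integer $k\ge1$ one can construct, in time polynomial in $m$ and $k$, a simple arrangement $\B_k$ of $N=2km$ pseudolines. If $\B$ is stretchable, so is $\B_k$. Otherwise $d(\Foc(\B_k))\ge N+1+k$. See Proposition~\ref{gap}.

\item[$(\mathbf R_4)$] From a non-empty primary set $S$ one can construct the sign function $\chi$ of a straight arrangement $\A$ with the following properties, see the Appendix. Let $E$ be the space of tuples $(A_1,\dots,A_N)$ of affine functions with sign function $\pm\chi$.
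\begin{itemize}
\item[(1)] $E$ is homotopy equivalent to $S\times O(2)$.
\item[(2)] Every isomorphism of $\A$ onto itself preserves each line and each of its sides.
\item[(3)] The vertices of multiplicity at least $3$, called \emph{marked}, have pairwise different multiplicities.
\item[(4)] Let $K$ be a field of real algebraic numbers. If $S$ has a point over $K$, so does $E$. If the marked vertices of some element of $E$ lie in $K^2$, then $S$ has a point over $K$.
\end{itemize}
\end{itemize}

(a) Take $\A$ as in $(\mathbf R_4)$, $n=N-1$ and $\Pi=\Cen(\A)$. Define
\[
\Psi:\{\pm1\}\times E\longrightarrow R_n(\Pi)
\]
by formula \eqref{dar}, with $\lambda_j=|\nabla A_j|$ and $L_j=A_j/\lambda_j$. This map is continuous, and it is well defined and onto by $(\mathbf R_1)$ and (F2).

It is also injective. Indeed, $X$ determines the set of lines by Lemma~\ref{recover}. By (F2) and property (2) it then determines their labels and positive sides, hence the functions $L_j$. The numbers $\pm\lambda_j$ are read from the restrictions of $X$ to the lines.

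To see that $\Psi^{-1}$ is continuous, let $X^{(r)}\to X$ in $R_n(\Pi)$. By Lemma~\ref{recover} the sets of lines converge. So any subsequence has a further subsequence along which $L_j^{(r)}\to L'_j$ for all $j$, where the $L'_j$ are the $L_j$ up to order and signs. We may also assume that the sign function is constant along it, say equal to $\sigma\chi$ with $\sigma=\pm1$. Each determinant of $(1,L'_1,\dots,L'_N)$ is either zero or has the sign prescribed by $\sigma\chi$. The number of vanishing determinants does not depend on order or signs, so it is the same as for $\chi$. Hence $(L'_j)\in E$, and $L'_j=L_j$ as before. The fields $(f/L_j)J\nabla L_j$ are linearly independent, so the coefficients $\pm\lambda_j^{(r)}$ converge too. Thus $\Psi$ is a homeomorphism, and (a) follows from property (1).

(b) If $S$ has a point over $K$, property (4) gives $(A_j)\in E$ with coefficients in $K$. The Hamiltonian field $J\nabla(A_1\cdots A_N)$ has the form \eqref{dar}, so it lies in $R_n(\Pi)$.

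Conversely, let $X\in R_n(\Pi)$ have coefficients in $K$. By Lemma~\ref{recover} its $N$ lines are defined over $\overline\Q$ and are permuted by $\operatorname{Gal}(\overline\Q/K)$. This group therefore permutes the vertices and preserves their multiplicities. By property (3) it fixes each marked vertex. So the marked vertices lie in $K^2$, and property (4) applies.

(c) Fix an integer $r\ge1/\eta$. Given a simple arrangement $\B$ of $m$ pseudolines, take
\[
k=(3m)^r,\qquad n=2km+1,\qquad \Pi=\Foc(\B_k).
\]
These data are computed in polynomial time. Since $n\le k^{1+1/r}$, we have $k>n^{1-\eta}$. By $(\mathbf R_2)$ and $(\mathbf R_3)$, the first case of (c) occurs when $\B$ is stretchable and the second when it is not. The result follows from (F4).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For (i), the set $\{\alpha\}$ is primary: it is defined by the minimal polynomial of $\alpha$ and two strict inequalities. For (ii), let $p$ be a polynomial with integer coefficients. Tarski's algorithm decides whether $S=\{p=0\}$ has real points. If it has none, $p$ has no rational zero. Otherwise we apply Theorem~\ref{main}(b) with $K=\Q$. Clearing denominators in a vector field does not change its portrait.
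\end{proof}

\section{Straightness of the separatrices}\label{s4}

In this section $X$ is a polynomial vector field of any degree with portrait $\Cen(\A)$ or $\Foc(\A)$. We transport $\A$ by the equivalence, so that the pseudolines are unions of orbits of $X$.

The field $X$ has exactly $2N$ critical points at infinity. The map $e\mapsto-e$ preserves this set, so it shifts it by $N$ places. Hence \emph{the two ends of each pseudoline are opposite directions}.

We call a line $\Lambda=\{z_0+te:t\in\R\}$ \emph{generic} if it contains no finite critical point and $e$ is not a critical point at infinity. Generic lines are dense in the set of all lines. The contacts of $X$ with a generic line are the zeros of
\[
c(t)=\det(e,X(z_0+te)),
\]
which is a polynomial of degree exactly $\deg X$.

\begin{lemma}\label{contact}
A generic line $\Lambda$ meets every pseudoline, and it meets their union in a finite number $q\ge N$ of points. These points divide $\Lambda$ into $q+1$ open intervals. Each bounded interval contains a zero of $c$. For the portrait $\Foc(\A)$, so do the two unbounded intervals. Consequently
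\[
\deg X\ge q-1\ \text{ for }\Cen(\A),\qquad \deg X\ge q+1\ \text{ for }\Foc(\A).
\]
\end{lemma}

\begin{proof}
The ends of a pseudoline lie on opposite sides of $\Lambda$, so the two curves meet. Since $\Lambda$ contains no vertex, $q\ge N$. The intersection is compact because $\pm e$ are not ends. It is discrete because near each of its points the union of the pseudolines is an analytic arc of orbit, which is not contained in $\Lambda$ as $c\not\equiv0$.

Let $I$ be one of the intervals and let $D$ be the cell that contains it. The closure of $I$ in $\D$ joins two different points of $\partial D$ and divides $D$ into two parts. Suppose that $c$ does not vanish on $I$. Then $I$ is without contact, so all orbits cross it from the same part to the other. In particular no orbit meets $I$ twice and no periodic orbit meets it. This is impossible in each model:
\begin{itemize}
\item In the center model every point of $I$ lies on a periodic orbit.
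\item In the focus model each spiral accumulates on all of $\partial D$, so it passes from one part to the other infinitely often.
\item In the strip model, with $I$ bounded, the coordinate $h$ tends to $0$ at both ends of $I$. So it takes some value twice on $I$, and the corresponding orbit meets $I$ twice.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}\label{rigid}
Let $\A$ be an arrangement of $N$ pseudolines.
\begin{itemize}
\item[(I)] If $X$ has portrait $\Cen(\A)$ and degree at most $N-1$, then its pseudolines are straight lines $\{L_j=0\}$ and $X$ has the form \eqref{dar}.
\item[(II)] If $X$ has portrait $\Foc(\A)$ and degree at most $N+1$, then its pseudolines are straight lines.
\end{itemize}
\end{theorem}

\begin{proof}
In both cases Lemma~\ref{contact} shows that the degree equals the given bound and that every generic line meets each pseudoline exactly once. Suppose that a pseudoline contains three non-collinear points $u,v,w$, in this order. The lines that strictly separate $v$ from $u$ and $w$ form a non-empty open set, and each of them meets the pseudoline at least twice. One of them is generic, which is a contradiction. So all pseudolines are straight.

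It remains to find $X$ in case (I). The form $\det(z,X_{N-1}(z))$ has degree $N$, is not identically zero, and vanishes in the directions of the $N$ lines. Hence it equals $\mu f_N(z)$ for a constant $\mu\ne0$.

Since $\ell_j$ is invariant, on this line we can write
\[
X=a_j\,\frac{f}{L_j}\,J\nabla L_j,
\]
where $a_j$ is a rational function on $\ell_j$ whose only possible finite poles are the vertices. We claim that $a_j$ is constant.

Let $\Lambda$ be a generic line and let $p_i=z_0+t_ie$ be its intersection with $\ell_i$. Put $F(t)=f(z_0+te)$. Then
\[
F'(t_i)=\frac{f}{L_i}(p_i)\,\langle e,\nabla L_i\rangle,\qquad c(t_i)=a_i(p_i)F'(t_i).
\]
As $\deg c=N-1$ and $\deg F=N$, it follows that
\[
\frac{c(t)}{F(t)}=\sum_{i=1}^N\frac{a_i(p_i)}{t-t_i},\qquad \sum_{i=1}^N a_i(p_i)=\mu .
\]
By Lemma~\ref{contact}, the $N-1$ zeros of $c$ strictly interlace the $N$ zeros of $F$. So the residues $c(t_i)/F'(t_i)$ are non-zero and have the same sign. Therefore
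\[
0<a_i(p_i)/\mu<1,\qquad i=1,\dots,N.
\]
Every point of $\ell_j$ other than a vertex lies on a generic line. Thus $a_j$ is bounded on $\ell_j$. It then has no poles at all, so it is a bounded polynomial, that is, a constant. Its sign is that of $\mu$.

Finally, the field $X-\sum_j a_j(f/L_j)J\nabla L_j$ has degree at most $N-1$ and vanishes on $N$ different lines. Hence it is zero.
\end{proof}

\begin{remark}
Let $\A$ be Ringel's simple, non-stretchable arrangement of nine pseudolines, see \cite{OM}. The portrait $\Cen(\A)$ has $36$ saddles, $28$ centers and $18$ nodes at infinity. These are the numbers for the Hamiltonian field of degree $8$ defined by nine lines in general position. Nevertheless, by Theorem~\ref{rigid}, $\Cen(\A)$ does not occur in degree $8$.
\end{remark}

\section{Phase portraits for straight arrangements}\label{s5}

Here $\A$ is a straight arrangement given by $L_1,\dots,L_N$. Its cells are convex.

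\subsection{Darboux systems of degree $N-1$}

\begin{proposition}\label{realC}
The vector field \eqref{dar} has portrait $\Cen(\A)$.
\end{proposition}

\begin{proof}
On $\ell_j$ we have $X=\pm\lambda_j(f/L_j)J\nabla L_j$. This field is tangent to the line and vanishes exactly at the vertices. By \eqref{top}, the critical points at infinity are the ends of the lines. In a cell, $X=\pm fJ\nabla\Phi$, where
\[
\Phi=\log H=\sum\lambda_j\log|L_j|
\]
is strictly concave.

In a bounded cell, $\Phi$ has a single critical point $o$ and decreases strictly to $-\infty$ along each segment from $o$ to the boundary. The polar angle $\theta$ about $o$ and the function $\rho=\log(\Phi(o)-\Phi)$ identify the closed cell with the center model.

Let $D$ be an unbounded cell. Choose affine coordinates in which its two unbounded edges have directions $(\pm1,1)$. Then $D=\{y>g(x)\}$, where $g$ is convex and piecewise linear, with slopes going from $-1$ to $1$. Consider the rays
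\[
(s,g(s))+t\,(\tanh s,1),\qquad t\ge0,\quad s\in\R .
\]
At height $y$ their abscissa is $s+(y-g(s))\tanh s$. On the interval $\{g(s)\le y\}$ this function of $s$ is strictly increasing, and it fixes the two endpoints. So exactly one ray passes through each point of $\{y\ge g(x)\}$. The directions of the rays run once through the arc at infinity of $D$. As $s\to\pm\infty$, the rays tend uniformly to the two ends of this arc.

Each $|L_j|$ is a non-constant positive affine function on $D$. Its derivative is therefore positive in every direction $(\tau,1)$ with $|\tau|<1$. Hence $H$ has no critical point in $D$ and increases from $0$ to $\infty$ along each ray. The coordinates $s$ and $h=H/(1+H)$ identify the closure of $D$ with the strip model.
\end{proof}

\subsection{Systems of degree $N+1$ without periodic orbits}
Put $w=1+x^2+y^2$ and consider
\begin{equation}\label{hyp}
X=wJ\nabla f-2Nf\,Jz-\varepsilon f\,z .
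\end{equation}

\begin{proposition}\label{realF}
If $\A$ is simple and $\varepsilon>0$ is small, the vector field \eqref{hyp} has degree $N+1$ and portrait $\Foc(\A)$. All its critical points in $\D$ are hyperbolic saddles or foci.
\end{proposition}

\begin{proof}
\emph{The lines and the infinity.} On the lines $X=wJ\nabla f$, so they are invariant and their finite critical points are the vertices. At a vertex $v$ the function $f$ vanishes and has a non-degenerate saddle. The linear part of $X$ is then $w(v)$ times that of $J\nabla f$, and $v$ is a hyperbolic saddle.

We have $\det(z,X_{N+1}(z))=-N|z|^2f_N(z)$. So $\deg X=N+1$ and the critical points at infinity are the ends. To study one of them, rotate the plane so that it is the direction $(1,0)$. Then $f_N(1,u)=\kappa u+O(u^2)$ with $\kappa\ne0$. In the chart $(x,y)=(1/\zeta,u/\zeta)$ the linear part of the compactified field is triangular, with eigenvalues $-N\kappa$ and $\kappa$. Hence the ends are hyperbolic saddles too. The separatrices of all these saddles lie on the lines or on $\partial\D$.

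\emph{A Dulac function.} In a cell $D$ we have $X=fw\,Y$, where
\[
Y=J\nabla\Phi-\varepsilon\,\frac zw,\qquad \Phi=\log|f|-N\log w,\qquad \operatorname{div}Y=-\frac{2\varepsilon}{w^2}.
\]
So $1/(fw)$ is a Dulac function in the convex set $D$, and there are no periodic orbits when $\varepsilon>0$.

\emph{Contacts with lines.} Take any line $z_0+te$ not in $\A$, with $|e|=1$ and $z_0\perp e$. Let $t_1,\dots,t_k$ be the different zeros of $f$ on it and $m_1,\dots,m_k$ their multiplicities. For every $\varepsilon\ge0$,
\[
r(t):=\det(e,Y(z_0+te))=\sum_{i=1}^k\frac{m_i}{t-t_i}-\frac{2Nt+\varepsilon\det(e,z_0)}{1+|z_0|^2+t^2}.
\]
Since $\sum m_i\le N<2N$, the function $r$ passes from positive to negative values on each of the $k+1$ intervals determined by its real poles. Its numerator has degree $k+1$. Therefore
\begin{equation}\label{one}
r\text{ has exactly one zero in each interval, and }r'<0\text{ there.}
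\end{equation}

The function $\Phi$ tends to $-\infty$ at the boundary of $D$ in $\D$, so it has a maximum in $D$. By \eqref{one} with $\varepsilon=0$, this maximum is non-degenerate. Thus for small $\varepsilon>0$ the field $Y$ has a zero $o\in D$. Applying \eqref{one} to all the lines through $o$ we get
\[
\det(z-o,Y(z))<0\quad(z\in D\setminus\{o\}),\qquad \det(e,DY(o)e)<0\quad(e\ne0).
\]
So $o$ is the only critical point in $D$, and the rays from $o$ are without contact in $D\setminus\{o\}$. The matrix $DY(o)$ has no real eigenvector and has negative trace, so $o$ is a hyperbolic focus. Near $o$, the orbits move outwards when followed counterclockwise.

\emph{Identification with the model.} The polar angle $\theta$ about $o$ is strictly monotone along each orbit in $D\setminus\{o\}$. Suppose that it has a finite limit along a half-orbit. The limit set is then an invariant subset of the closure in $\overline D$ of one ray. So it is $o$ or a critical point of $\partial D$. The first option is impossible because $o$ is a focus. The second is impossible because no separatrix of a saddle enters $D$. Hence $\theta$ runs over all of $\R$ on each orbit.

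The counterclockwise return map of the ray $\theta=0$ is therefore an increasing homeomorphism of an open interval. It has no fixed points and moves points outwards. So there is an increasing coordinate $\xi$ from this interval onto $\R$ in which the return map is $\xi\mapsto\xi+2\pi$. To the point reached from $\xi$ after turning through an angle $\theta\in[0,2\pi]$ we assign the value $\rho=\xi+\theta$. Then $(\rho,\theta)$ is a homeomorphism from $D\setminus\{o\}$ onto the cylinder, and $\rho$ increases from $-\infty$ to $+\infty$ along each ray. It extends to an orientation preserving identification of $\overline D$ with the focus model.
\end{proof}

Together with Theorem~\ref{rigid}, these propositions show that for any simple arrangement the conditions ``$\A$ is stretchable'', ``$d(\Cen(\A))=N-1$'' and ``$d(\Foc(\A))=N+1$'' are equivalent.

\section{Obstructions in higher degrees}\label{s6}

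Let $\B$ be a simple arrangement of $m$ pseudolines. By (F3) we represent it by the graphs of piecewise linear functions $g_1,\dots,g_m$. We take them affine for $x\le-1$ and for $x\ge1$, with pairwise different slopes on each of these half-lines. We also take all crossings in $|x|<1$ and away from the corners. Put
\[
u_a(x)=a(3-x)+a^2,\qquad a=1,\dots,2k.
\]
Then $u_1<\dots<u_{2k}$ for $x\le3$, and $u_a$ crosses $u_b$ only at $x=3+a+b$. For small $\delta>0$, the graphs of
\[
g_i+\delta u_a,\qquad 1\le i\le m,\quad 1\le a\le 2k,
\]
form a simple arrangement $\B_k$ of $N=2km$ pseudolines. We call these graphs the \emph{strands} $(i,a)$, and we call the strands with a given $i$ the $i$-th \emph{bundle}.

From left to right, the strand $(i,a)$ meets the other bundles in the order in which $g_i$ meets the other graphs. It runs through the strands of a bundle in increasing order if it crosses upwards, and in decreasing order otherwise. Afterwards it meets the strands $(i,b)$ in increasing order of $b$. So $\B_k$ is obtained in polynomial time from the crossing orders of $\B$ and the vertical order of its left ends.

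\begin{proposition}\label{gap}
If $\B$ is stretchable, so is $\B_k$. If $d(\Foc(\B_k))\le N+k$, then $\B$ is stretchable.
\end{proposition}

\begin{proof}
Suppose that $\B$ is stretchable and straighten it. Choose the upward direction inside the image of the arc at infinity of the top cell. After reflecting and rescaling the $x$-axis if necessary, the lines are graphs of affine functions $g_i$ as above, with the same crossing orders and the same order of left ends. Their strands are straight, which proves the first assertion.

Suppose now that $X$ has degree at most $N+k$ and that a homeomorphism $\psi$ takes $\Foc(\B_k)$ to the portrait of $X$. By Lemma~\ref{contact}, a generic line meets the image of every strand, and
\begin{equation}\label{few}
\text{it meets these images in at most $N+k-1$ points in total.}
\end{equation}

Let $B_i$ be the closed band between the lower and upper envelopes of the $i$-th bundle. As $\delta$ is small, for $i\ne j$ the set $B_i\cap B_j$ lies in a small neighborhood of the crossing of $g_i$ and $g_j$, inside $|x|<1$. No three bands meet.

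Choose points $p_i$ and $p'_i$ between the strands $(i,k)$ and $(i,k+1)$, the first with $x<-2$ and the second with $2<x<3$. These are open conditions. So we may assume that the lines $\Lambda_i$ through $\psi(p_i)$ and $\psi(p'_i)$ are generic and pairwise different. Let $\gamma_i$ be the preimage under $\psi$ of the segment from $\psi(p_i)$ to $\psi(p'_i)$.

We claim that $\gamma_i\subset B_i$. If $\gamma_i$ had a point above $B_i$, it would meet each of the $k$ strands $(i,k+1),\dots,(i,2k)$ at least twice. Then $\Lambda_i$ would have at least $N+k$ intersections, contrary to \eqref{few}. Points below $B_i$ are excluded in the same way.

Next, any arc in $B_i$ that joins a point below $B_j$ to a point above $B_j$ meets $\gamma_j$. Indeed, it contains a subarc that crosses the topological rectangle $B_j\cap\{|x|\le2\}$ from bottom to top, while $\gamma_j$ contains a subarc that crosses it from left to right.

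In particular $\gamma_i$ meets $\gamma_j$. They do so at a single point $z_{ij}\in B_i\cap B_j$, because $\Lambda_i\ne\Lambda_j$. If $g_i$ meets $g_j$ before $g_l$, then $p_i$ and $z_{il}$ lie on opposite sides of $B_j$. So $z_{ij}$ comes before $z_{il}$ on $\gamma_i$. Thus $\Lambda_1,\dots,\Lambda_m$ form a simple straight arrangement with the same crossing orders as $\B$. By (F3), $\B$ is stretchable.
\end{proof}

\section*{Appendix: Line arrangements without symmetries}

We deduce $(\mathbf R_4)$ from Mn\"ev's theorem. Consider a tuple of pairwise non-proportional linear forms spanning the dual of $\R^3$, that is, an arrangement of projective lines not all through one point. Let $\chi$ be the function that gives the signs of its $3\times3$ determinants. The \emph{realization space} $\Real(\chi)$ is the space of all tuples with sign function $\pm\chi$, modulo $GL_3(\R)$. We use the following result of \cite{Mn}; see also \cite{Sh,RG} and \cite[Chapter 8]{OM}. Its relation with Hilbert's tenth problem over $\Q$ appears in \cite{St}.

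\begin{mnev}
From a non-empty primary set $S$ one can construct a sign function $\chi_0$ such that $\Real(\chi_0)$ is homotopy equivalent to $S$. Moreover, for every field $K$ of real algebraic numbers, $\chi_0$ is realized by forms with coefficients in $K$ if and only if $S$ has a point over $K$.
\end{mnev}

We enlarge $\chi_0$ by \emph{lexicographic extensions}, a standard device \cite[Section 7.2]{OM} that is also used to transfer universality in \cite{AP}. We need two kinds.
\begin{itemize}
\item Let $v$ be a vertex and let $A,B$ be two forms of the tuple that vanish at $v$. We add the form $A+\tau B$, with $\tau>0$ small. Its line passes through $v$ and through no other vertex.
\item Let $A,B,C$ be independent forms of the tuple. We add the form $A+\tau B+\tau^2C$, with $\tau>0$ small. Its line passes through no vertex.
\end{itemize}

In both cases the new sign function is computed from the old one. For any realization of the old sign function, the admissible new forms are $\alpha A+\beta B$, respectively $\alpha A+\beta B+\gamma C$, with coefficients subject to finitely many strict linear inequalities. These inequalities depend continuously on the realization, and they have solutions, given by small values of $\tau$.

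So the new realization space is an open subset of the product of the old one with $\R^2$ or $\R^3$, and its fibers are convex and non-empty. A partition of unity gives a continuous section, and the linear homotopy in the fibers retracts the space onto this section. Hence the homotopy type does not change. Every fiber contains rational points, so a realization over $K$ extends to a realization over $K$.

\begin{proof}[Proof of $(\mathbf R_4)$]
Let $v_1,\dots,v_s$ be the vertices of a realization of $\chi_0$. By extensions of the first kind at these points, we make their multiplicities pairwise different and at least $3$. All the vertices created in the process have multiplicity $2$. We then add a form $A_0$ by an extension of the second kind, and we take its line as the line at infinity, so that $A_0=1$. Since this line contains no vertex, the other lines form a straight arrangement $\A$ in the sense of Section~\ref{s2}. Let $\chi$ be its sign function. The marked vertices are $v_1,\dots,v_s$, and property (3) holds.

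The affine group is the stabilizer of $A_0$ in $GL_3(\R)$. Each element of $E$ is taken by a unique affine map to one with $A_1=x$ and $A_2=y$. Hence $E$ is homeomorphic to the product of the affine group and $\Real(\chi)$. The first factor is homotopy equivalent to $O(2)$ and the second to $S$. This is property (1).

Each line of $\chi_0$ contains at least two marked vertices and misses at least one. An isomorphism of $\A$ onto itself fixes every marked vertex, by (3). So it maps a line of $\chi_0$ to itself, fixes its two ends and preserves its two sides. It follows that it fixes all the $2N$ ends and preserves all the arcs at infinity. This gives property (2).

Finally, if $S$ has a point over $K$, then $\chi_0$ and therefore $\chi$ are realized over $K$. A linear change over $K$ makes $A_0=1$, so $E$ has a point over $K$. Conversely, suppose that the marked vertices of an element of $E$ lie in $K^2$. Each line of $\chi_0$ contains two of them, so it has an equation over $K$, which we can choose with the right sign. Thus $\chi_0$ is realized over $K$, and $S$ has a point over $K$. This is property (4).
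\end{proof}

\end{document}
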